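\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ra}{\rightarrow}
\newcommand{\Et}{\widetilde{E}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
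\numberwithin{theorem}{section}

\title{Automorphisms of the absolute Galois group\\ of a $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K$ be a finite extension of $\Q_p$. Unlike the absolute Galois group of a number field, $G_K$ can have automorphisms which do not come from field automorphisms. We determine how they act on every Galois extension of $K$: An isomorphism between Galois groups over two $p$-adic fields of equal degree is induced by an isomorphism of absolute Galois groups if and only if it respects the cyclotomic character and the kernel of a natural map to the Brauer group. This holds for all $p$, including $p=2$. We deduce that the automorphisms of $K^{\times}$ which come from $G_K$ are those which respect the norm to $\Q_p$ and the Hilbert symbol, and that every nontrivial element of $\Out(G_K)$ has uncountably many conjugates.
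\end{abstract}

\section{Introduction}

Let $K$ be a field with absolute Galois group $G_K$. If $K$ is a number field then the Neukirch-Uchida theorem \cite[XII]{nsw} identifies $\Out(G_K)$ with the finite group $\Aut(K)$. The situation is different for finite extensions of $\Q_p$. Nonisomorphic $p$-adic fields may have isomorphic absolute Galois groups \cite{yam,jr79}, and the injection $\Aut(K)\ra\Out(G_K)$ need not be onto \cite{jw}. Mochizuki \cite{moc} proved that its image consists of the outer automorphisms which preserve the ramification filtration. This leaves the problem of describing all the others. The known examples are built from the presentation of $G_K$ which Jannsen and Wingberg \cite{jw} found for odd $p$. Hoshi and Nishio \cite{hn} used such examples to show that $\Aut(K)$ is not normal in $\Out(G_K)$ when $p$ is odd and $K/\Q_p$ is abelian of even degree. Kondo \cite{kon} weakened these hypotheses by exploiting an analogy with mapping class groups.

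In this paper we determine the image of $\Aut(G_K)$ at every level of the Galois theory of $K$. More generally, given Galois extensions $M/K$ and $M'/K'$ of $p$-adic fields, we decide which isomorphisms $\theta:\Gal(M/K)\ra\Gal(M'/K')$ come from isomorphisms $G_K\ra G_{K'}$. Local duality gives three necessary conditions. The degrees of $K$ and $K'$ must agree, $\theta$ must be compatible with the action on roots of unity, and $\theta$ must match up the 2-cocycles with values in the roots of unity which split in the Brauer group. Theorem~\ref{main} says that there are no further conditions.

The case $M=K$ gives the Jarden-Ritter criterion for $G_K\cong G_{K'}$, with no restriction when $p=2$. The case $M=K^{ab}$ gives the exact image of $\Aut(G_K)$ in $\Aut(K^{\times})$ (Theorem~\ref{mult}). In Theorem~\ref{slim} we show that no nontrivial element of $\Out(G_K)$ has an open centralizer. Hence the conclusion of Hoshi and Nishio holds for every $p$-adic field $K$ with $\Aut(K)\not=1$.

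Our proof makes no use of a presentation of $G_K$. Instead we extend $\theta$ through one minimal normal subgroup at a time, by counting solutions of an embedding problem which have a prescribed cohomological invariant. The closest precedent is the uniqueness theorem for Demu\v{s}kin formations of Koch and Wingberg \cite{koch,win}, which for odd $p$ recovers $G_K$ from data attached to its tame quotient. Section~\ref{dual} collects the facts about local fields that we need. The difficult case of the count involves Heisenberg groups, which are constructed in Section~\ref{heis}, and their Gauss sums, which are evaluated in Section~\ref{gauss}. The main theorem is proved in Section~\ref{emb} and applied to $\Out(G_K)$ in Section~\ref{out}.

All our fields lie in a fixed algebraic closure of $\Q_p$, and a $p$-adic field is a finite extension of $\Q_p$. For such a field $K$ we write $\OO_K$ for the ring of integers, $\M_K$ for its maximal ideal, and $e_K$ for the absolute ramification index. Let $\mu$ be the group of all roots of unity, let $\mu_m$ be its subgroup of order $m$, and let $\chi_K:G_K\ra\Aut(\mu)=\Zh^{\times}$ be the cyclotomic character. Homomorphisms and cochains on profinite groups are continuous. For $x\in\Q/\Z$ set $\e(x)=\exp(2\pi ix)$.

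\section{Duality for local fields} \label{dual}

Let $K$ be a $p$-adic field of degree $n$ over $\Q_p$. General references for this section are \cite[VII]{nsw} and \cite{cl}. The group $G_K$ is prosolvable and has finitely many open subgroups of each index. The second property implies that every onto endomorphism of $G_K$ is an automorphism, that the open characteristic subgroups of $G_K$ form a basis at the identity, and that $\Aut(G_K)$ is profinite.

The Brauer group of $K$ is $H^2(G_K,\mu)$, and there is a canonical isomorphism $\inv_K:H^2(G_K,\mu)\ra\Q/\Z$. For a finite extension $F/K$ we have $\inv_F\circ\res=[F:K]\inv_K$ and $\inv_K\circ\cores=\inv_F$.

\begin{theorem}[Tate] \label{tate}
Let $A$ be a finite $G_K$-module, set $A^*=\Hom(A,\mu)$, and let $p^a$ be the largest power of $p$ which divides $|A|$.
\begin{enumerate}[(a)]
\item For $0\le i\le2$ the cup product gives a perfect pairing of finite groups $H^i(G_K,A)\times H^{2-i}(G_K,A^*)\ra\Q/\Z$.
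\item $|H^1(G_K,A)|=p^{an}\,|H^0(G_K,A)|\,|H^2(G_K,A)|$.
\end{enumerate}
\end{theorem}

The following consequence is well known; see \cite{moc}.

\begin{cor} \label{nec}
Let $\alpha:G_K\ra G_{K'}$ be an isomorphism. Then $[K:\Q_p]=[K':\Q_p]$ and $\chi_{K'}\circ\alpha=\chi_K$.
\end{cor}

\begin{proof}
The degree can be read off from (b). By (a), $\mu_m$ is the only $G_K$-module $A$ which is cyclic of order $m$ and satisfies $|H^2(G_K,A)|=m$.
\end{proof}

We also need the behavior of the Hilbert symbol on the unit filtration. See \cite[I.5]{fv} for the first statement below and \cite{nqd} or \cite[XV]{cl} for the second.

\begin{prop} \label{units}
Let $F$ be a $p$-adic field which contains $\mu_p$, and set $m=pe_F/(p-1)$. Let $V=V^0=F^{\times}/F^{\times p}$, and for $i\ge1$ let $V^i$ be the image of $1+\M_F^i$ in $V$.
\begin{enumerate}[(a)]
\item For $0<i<m$ the natural map $\M_F^i/\M_F^{i+1}\ra V^i/V^{i+1}$ is an isomorphism if $p\nmid i$, while $V^i=V^{i+1}$ if $p\mid i$. Furthermore, $V^{m+1}$ is trivial.
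\item For $0\le i\le m+1$ the orthogonal complement of $V^i$ under the Hilbert symbol $V\times V\ra\mu_p$ is $V^{m+1-i}$. In particular, $V^m\cong\Hom(V/V^1,\mu_p)\cong\mu_p$.
\end{enumerate}
\end{prop}

When $p=2$ a refinement of (b) will be required. Let $F=F_0(\sqrt{d})$ be a quadratic extension of a 2-adic field $F_0$, with trace $\Tr$ and norm $N$. Identify $F^{\times}/F^{\times2}$ with $H^1(G_F,\F_2)$ and write $(a,b)$ for the cup product. Let
\[\mathcal{N}:H^1(G_F,\F_2)\ra H^2(G_{F_0},\F_2)\]
be the Evens norm. Thus $\mathcal{N}(a)$ is the second Stiefel-Whitney class of the representation induced by the quadratic character attached to $a$. The formula of Serre and Kahn for the Hasse-Witt invariant of a trace form \cite{ser,kahn} gives
\begin{equation} \label{kahn}
\mathcal{N}(a)=(\Tr a,\,-d\,Na)+(2,d)\qquad\text{if }\Tr a\not=0.
\end{equation}

\begin{lemma} \label{evens}
If $F/F_0$ is unramified and $a\in1+2\M_F$ then $\mathcal{N}(a)=0$.
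\end{lemma}

\begin{proof}
Write $a=1+2y$ and set $z=\Tr y\in\M_{F_0}$. Then $\Tr a=2+2z$ and $Na=1+2z+4Ny$. The elements of $1+4\M_{F_0}$ are squares, so $Na$ and $1+2z$ have the same square class. Hence (\ref{kahn}) becomes
\[\mathcal{N}(a)=(2+2z,\,-1-2z)+(1+z,\,d).\]
The first symbol vanishes because its entries add to 1. The second vanishes because the unit $1+z$ is a norm from $F$.
\end{proof}

\section{Heisenberg groups} \label{heis}

Let $\ell$ be a prime, let $A$ be a nonzero finite $\F_{\ell}$-vector space, and let $\beta:A\times A\ra\mu_{\ell}$ be a perfect alternating pairing. Say that $\delta\in\Aut(A)$ is a similitude if there is $\omega(\delta)\in\F_{\ell}^{\times}$ with $\beta(\delta x,\delta y)=\beta(x,y)^{\omega(\delta)}$ for all $x,y\in A$. We let similitudes act on $\mu_{\ell}$ through $\omega$.

Fix a solvable group $\Delta$ of similitudes which acts irreducibly on $A$. Let $T$ be the group of isometries of $\beta$ which commute with $\Delta$. Since $\End_{\Delta}(A)$ is a finite field, $T$ is cyclic. Therefore $\Delta T$ is also a solvable irreducible group of similitudes.

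\begin{lemma} \label{vanish}
We have $H^i(\Delta,A)=H^i(\Delta T,A)=0$ for all $i\ge0$.
\end{lemma}

\begin{proof}
It is enough to treat $\Delta$. Since $\dim A\ge2$ the group $\Delta$ is nontrivial. Let $C$ be a minimal normal subgroup of $\Delta$; then $C$ has prime power order. The submodule $A^C$ is proper, so it is zero. Hence $C$ is not an $\ell$-group, and $H^i(C,A)=0$ for all $i$. Now apply the Hochschild-Serre spectral sequence.
\end{proof}

\begin{lemma} \label{H0}
There is a central extension $1\ra\mu_{\ell}\ra H_0\ra A\ra1$ with commutator pairing $\beta$, together with an action of $\Delta T$ on $H_0$ which induces the given actions on $\mu_{\ell}$ and $A$.
\end{lemma}

\begin{proof}
For odd $\ell$ take $H_0=\mu_{\ell}\times A$, with product
\[(\zeta,x)(\xi,y)=(\zeta\xi\beta(x,y)^{1/2},\,x+y).\]
Suppose $\ell=2$. The quadratic forms on $A$ with polarization $\beta$ form a torsor under $\Hom(A,\mu_2)\cong A$. Since $H^1(\Delta T,A)=0$, one of these forms is $\Delta T$-invariant. Central extensions of $A$ by $\mu_2$ are classified by their squaring maps; let $H_0$ be the extension which corresponds to this form. Every element of $\Delta T$ lifts to an automorphism of $H_0$, and the lifts form an extension of $\Delta T$ by $\Hom(A,\mu_2)$. This extension splits because $H^2(\Delta T,A)=0$.
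\end{proof}

Let $1\ra Z\ra H\ra A\ra1$ be any central extension of discrete groups on which a profinite group $G$ acts. Given a cocycle $x:G\ra A$, lift it to a continuous map $\tilde{x}:G\ra H$. The connecting map $\partial:H^1(G,A)\ra H^2(G,Z)$ takes $x$ to the class of
\begin{equation} \label{conn}
(g,h)\longmapsto\tilde{x}(g)\cdot g(\tilde{x}(h))\cdot\tilde{x}(gh)^{-1}.
\end{equation}
Using $\tilde{x}\tilde{y}$ as a lift of $x+y$ we get
\begin{equation} \label{polar}
\partial(x+y)=\partial(x)+\partial(y)+y\cup x,
\end{equation}
where the cup product is formed with the commutator pairing of $H$. This identity is due to Zarhin; see \cite{pr}. For the group $H_0$ above with $\ell$ odd, (\ref{conn}) gives $\partial(x)=\frac12\,x\cup x$.

\section{Gauss sums} \label{gauss}

Keep the notation of Section~\ref{heis}. Let $K$ be a $p$-adic field of degree $n$, and let $G_K\ra\Delta$ be an onto homomorphism which induces the usual action of $G_K$ on $\mu_{\ell}$. Let $\partial$ be the connecting map for $H_0$ and define
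\[Q=\inv_K\circ\,\partial:H^1(G_K,A)\ra\tfrac1{\ell}\Z/\Z,\qquad
\gamma_K=\sum_{x\in H^1(G_K,A)}\e(Q(x)).\]
It follows from (\ref{polar}) and Theorem~\ref{tate}(a) that $Q$ is a nondegenerate quadratic form over $\F_{\ell}$. Since $A\cong A^*$ has no nonzero fixed vectors, $H^0(G_K,A)$ and $H^2(G_K,A)$ are trivial. Therefore Theorem~\ref{tate}(b) gives $\gamma_K=1$ when $\ell\not=p$.

In the next two propositions we assume that $\ell=p$. Write $|A|=r^2$. Then $|H^1(G_K,A)|=r^{2n}$. Since $Q$ has even dimension we have $\gamma_K=\pm r^n$, and our task is to find the sign.

\begin{prop} \label{unram}
If the inertia subgroup of $G_K$ acts trivially on $A$ then $\gamma_K=(-r)^n$.
\end{prop}

\begin{proof}
In this case $\Delta$ is cyclic, so it generates a field $k=\End_{\Delta}(A)$ of order $r^2$, and we may identify $A$ with $k$. The adjoint of $\delta\in\Delta$ with respect to $\beta$ is $\omega(\delta)\delta^{-1}$. Hence taking adjoints defines an automorphism of $k$ of order at most 2. If this automorphism were trivial then $\beta(1,x^2)=\beta(x,x)=1$ for all $x\in k$. This is impossible, since the squares span $k$ additively. It follows that $T=\{\lambda\in k:\lambda^{r+1}=1\}$ has order $r+1$.

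The action of $T$ on $H_0$ commutes with that of $G_K$ and is trivial on $\mu_p$, so $T$ preserves $Q$. In addition, $T$ permutes the nonzero elements of the $k$-vector space $H^1(G_K,A)$ freely. Therefore $\gamma_K\equiv1\pmod{r+1}$. Since $r+1\ge3$, this forces $\gamma_K=(-r)^n$.
\end{proof}

For odd $p$ the next result is a form of the hyperbolicity property which appears in Koch's axioms for $G_K$ \cite{koch,jw}.

\begin{prop} \label{ramified}
If the inertia subgroup of $G_K$ acts nontrivially on $A$ then $\gamma_K=r^n$.
\end{prop}

\begin{proof}
It suffices to find a subspace $W$ of $H^1(G_K,A)$ such that $W=W^{\perp}$ and $Q(W)=0$. Indeed, the sum of $\e(Q(x))$ over any coset other than $W$ is then zero, so $\gamma_K=|W|=r^n$.

Let $F/K$ be the extension with Galois group $\Delta$; then $\mu_p\subset F$. Since $A$ is faithful and irreducible, $\Delta$ has no nontrivial normal $p$-subgroup. Hence $F/K$ is tamely ramified. Its inertia group $I$ is nontrivial and normal, so $A^I=0$. Set $B=\Hom(\mu_p,A)$. With the notation of Proposition~\ref{units} we have $H^1(G_F,A)=V\otimes B$, and the cup product on this space is the tensor product of the Hilbert symbol with a perfect pairing on $B$. Set
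\[j=\lfloor m/2\rfloor+1,\qquad j'=m+1-j=\lceil m/2\rceil,\qquad
W=\cores(V^j\otimes B).\]
Restriction and corestriction are adjoint, so Proposition~\ref{units}(b) gives
\[W^{\perp}=\{x\in H^1(G_K,A):\res(x)\in V^{j'}\otimes B\}.\]
Since $j'\le j$ and $\res\circ\cores=\sum_{\delta\in\Delta}\delta$, we have $W\subset W^{\perp}$.

Conversely, let $x\in W^{\perp}$. Since $p\mid m$, Proposition~\ref{units}(a) shows that $V^{j'}=V^j$ unless $p=2$ and $j'=e_F$ is odd. In the exceptional case $I$ acts trivially on $V^{j'}/V^j\cong2\OO_F/2\M_F$ and $B\cong A$, so $(V^{j'}/V^j)\otimes B$ has no nonzero $I$-fixed vectors. Thus in every case $\res(x)\in(V^j\otimes B)^{\Delta}$.

The nonzero graded pieces of $V^j\otimes B$ are $V^m\otimes B\cong A$ and modules of the form $(\M_F^i/\M_F^{i+1})\otimes B$. A Sylow $p$-subgroup of $\Delta$ acts faithfully on the residue field of $F$ and semilinearly on the latter modules. Hence these modules are free over the group algebra of the Sylow subgroup, and are therefore cohomologically trivial. Since $A^{\Delta}=0$ we conclude that $\widehat{H}^0(\Delta,V^j\otimes B)=0$. Therefore $\res(x)=\res(\cores(y))$ for some $y\in V^j\otimes B$. Restriction is one-to-one by Lemma~\ref{vanish}, so $x\in W$. This proves that $W=W^{\perp}$. If $p$ is odd it follows at once that $Q(W)=0$.

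Now suppose $p=2$, so that $j=e_F+1$. By (\ref{polar}) the restriction of $Q$ to $W$ is additive. Hence we only need to show that $Q(x)=0$ for $x=\cores(a\otimes v)$, with $a\in1+2\M_F$ and $v\in A$. Let $P=\F_2[\Delta]$, with coordinate functions $X_{\delta}$ for $\delta\in\Delta$, and let $\lambda:P\ra A$ be the module homomorphism with $\lambda(1)=v$. By Shapiro's lemma $a$ corresponds to a class in $H^1(G_K,P)$, whose image under $\lambda$ is $x$. A cocycle in this class defines a homomorphism $\varphi:G_K\ra P\rtimes\Delta$. We have $\partial(x)=\varphi^*c$, where $c\in H^2(P\rtimes\Delta,\F_2)$ is the pullback by $\lambda$ of the class of $H_0\rtimes\Delta\ra A\rtimes\Delta$. Note that $c$ is trivial on $\Delta$.

Since $H^1(\Delta,H^1(P,\F_2))=0$, a class in $H^2(P\rtimes\Delta,\F_2)$ which is trivial on $\Delta$ is determined by its restriction to $P$. This restriction is a $\Delta$-invariant quadratic form in the $X_{\delta}$, and hence a sum of orbit sums of monomials $X_1X_h$. If $h$ does not have order 2 then the orbit sum of $X_1X_h$ is the restriction of the class obtained by corestricting $X_1X_h$ from $P$. If $h$ has order 2 it is the restriction of the class obtained by corestricting the Evens norm of $X_1$ from $P\rtimes\langle h\rangle$. By the double coset formulas, classes of both kinds are trivial on $\Delta$. Therefore $c$ is a sum of such classes.

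Since $\varphi(G_K)$ maps onto $\Delta$, these corestrictions and norms commute with $\varphi^*$. Hence $\partial(x)$ is a sum of corestrictions of classes of the form $(a,h(a))$ over $F$, and of the form $\mathcal{N}(a)$ over $F^{\langle h\rangle}$ with $|h|=2$. The former vanish by Proposition~\ref{units}(b). The latter vanish by Lemma~\ref{evens}, since the tame quadratic extension $F/F^{\langle h\rangle}$ is unramified. Thus $Q(x)=0$.
\end{proof}

\begin{cor} \label{indep}
For every $\ell$ the sum $\gamma_K$ is a rational integer which is determined by $p$, $n$, $|A|$, and whether inertia acts trivially on $A$. In particular, $\gamma_K$ is unchanged if $\inv_K$ is replaced by $u\inv_K$ with $u\in\Zh^{\times}$.
\end{cor}

\section{Embedding problems with a prescribed invariant} \label{emb}

Let $K,K'$ be $p$-adic fields of the same degree $n$, and set $G=G_K$, $G'=G_{K'}$. Fix $u\in\Zh^{\times}$. Let $\Gamma$ be a profinite group which acts on $\mu$. Say that a homomorphism from $G$ or $G'$ to $\Gamma$ is oriented if it is compatible with the actions on $\mu$. We define the invariants of oriented homomorphisms $\rho:G\ra\Gamma$ and $\rho':G'\ra\Gamma$ to be the maps
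\[t_{\rho}=\inv_K\circ\rho^*,\qquad t_{\rho'}=u\inv_{K'}\circ\rho'^*\]
from $H^2(\Gamma,\mu)$ to $\Q/\Z$. Say that $\rho,\rho'$ are matched if both are oriented and onto, and $t_{\rho}=t_{\rho'}$.

\begin{prop} \label{step}
Let $\rho:G\ra\Gamma$ and $\rho':G'\ra\Gamma$ be matched. Let $\pi:E\ra\Gamma$ be an onto homomorphism of profinite groups whose kernel $A$ is a finite minimal normal subgroup of $E$. Suppose $f_1:G\ra E$ is onto and $\pi\circ f_1=\rho$. Then there is $f_1':G'\ra E$ such that $\pi\circ f_1'=\rho'$ and $f_1,f_1'$ are matched.
\end{prop}

\begin{proof}
Here $E$ acts on $\mu$ through $\Gamma$. Since $E$ is prosolvable, $A$ is an irreducible $\Gamma$-module over $\F_{\ell}$ for some prime $\ell$. Let $X$ be the set of all homomorphisms $G\ra E$ which lift $\rho$, and define $X'$ similarly.

We first show that $|X|=|X'|$. Let $\varepsilon\in H^2(\Gamma,A)$ be the class of $E$; then $\rho^*\varepsilon=0$. Every $\lambda\in H^0(G',A^*)$ is $\Gamma$-equivariant, and satisfies $t_{\rho'}(\lambda_*\varepsilon)=t_{\rho}(\lambda_*\varepsilon)=0$. Hence $\rho'^*\varepsilon=0$ by Theorem~\ref{tate}(a), so $X'$ is nonempty. The sets $X,X'$ are torsors under the groups of cocycles $Z^1(G,A)$, $Z^1(G',A)$. By Theorem~\ref{tate} both groups have order $p^{an}|A|\,|H^0(\Gamma,A^*)|$.

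For $c\in H^2(E,\mu)$ set
\[S(c)=\sum_{f\in X}\e(t_f(c)),\qquad S'(c)=\sum_{f'\in X'}\e(t_{f'}(c)).\]
We claim that $S(c)=S'(c)$. Let $1\ra\mu\ra\Et\ra E\ra1$ be the extension defined by a continuous cocycle in the class $c$, and let $H$ be the inverse image of $A$ in $\Et$. Then $\mu$ is central in $H$, so $E$ acts on $H$ by conjugation. For $f\in X$ let $G$ act on $H$ through $f$,and let $\partial_f$ be the resulting connecting map. Given $x\in Z^1(G,A)$, choose continuous lifts $\tilde{x},\tilde{f}$ of $x,f$ to $\Et$. Then
\[\tilde{x}(g)\tilde{f}(g)\cdot\tilde{x}(h)\tilde{f}(h)
=\tilde{x}(g)\,g(\tilde{x}(h))\cdot\tilde{f}(g)\tilde{f}(h).\]
Comparing with (\ref{conn}) we get
\begin{equation} \label{twist}
(xf)^*c=f^*c+\partial_f(x).
\end{equation}
The same formula holds for $G'$. The commutator pairing $\beta:A\times A\ra\mu_{\ell}$ of $H$ is alternating and $\Gamma$-equivariant. Since $A$ is irreducible, $\beta$ is either trivial or perfect.

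Suppose $\beta$ is trivial. Then $H$ is a $\Gamma$-module. Since $\mu$ is divisible, the sequence $1\ra\mu\ra H\ra A\ra1$ splits as a sequence of abelian groups. It is therefore classified by some $y\in H^1(\Gamma,A^*)$, and up to sign $\partial_f$ is the cup product with $\rho^*y$. If $y\not=0$ then $\rho^*y\not=0$, because inflation is one-to-one on $H^1$. In this case $\partial_f$ is a nonzero homomorphism by Theorem~\ref{tate}(a), so (\ref{twist}) gives $S(c)=0$. Likewise $S'(c)=0$. If $y=0$ then $\mu$ has a $\Gamma$-stable complement $A_1$ in $H$. The subgroup $A_1$ is normal in $\Et$, and $c=\pi^*c_0$, where $c_0\in H^2(\Gamma,\mu)$ is the class of $\Et/A_1$. Hence
\[S(c)=|X|\,\e(t_{\rho}(c_0))=|X'|\,\e(t_{\rho'}(c_0))=S'(c).\]

Suppose $\beta$ is perfect. Let $\Delta$ be the image of $\Gamma$ in $\Aut(A)$, and choose $H_0$ as in Lemma~\ref{H0}. A central extension of $A$ by the divisible group $\mu$ is determined by its commutator pairing. Hence we may identify $H$ with the pushout of $H_0$ along $\mu_{\ell}\ra\mu$. This gives an action of $\Gamma$ on $H$. The automorphisms of $H$ which are trivial on both $\mu$ and $A$ form a group isomorphic to $A^*$, and conjugation maps $A$ isomorphically onto this group. Therefore each $\sigma\in\Gamma$ has a unique lift $s(\sigma)\in E$ whose action on $H$ agrees with that of $\sigma$. These lifts form a closed subgroup of $E$, so $s:\Gamma\ra E$ is a continuous homomorphism. Apply (\ref{twist}) with $f=s\circ\rho$. Since $A^{\Gamma}=0$, each class in $H^1(G,A)$ contains $|A|$ cocycles. Arguing in the same way for $G'$ we get
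\[S(c)=|A|\,\e(t_{\rho}(s^*c))\,\gamma_K,\qquad
S'(c)=|A|\,\e(t_{\rho'}(s^*c))\,\gamma_{K'}.\]
The inertia subgroups of $G$ and $G'$ have the same image in $\Gamma$, namely the subgroup which fixes all roots of unity of order prime to $p$. Hence $\gamma_K=\gamma_{K'}$ by Corollary~\ref{indep}. This proves the claim.

The functions $\e\circ t_f$ and $\e\circ t_{f'}$ are characters of $H^2(E,\mu)$. Since distinct characters are linearly independent, each invariant occurs equally often in $X$ and in $X'$. By the minimality of $A$, the elements of $X$ which are not onto are the maps $s\circ\rho$, where $s$ runs over the homomorphic sections of $\pi$. The same holds for $X'$, and
\[t_{s\circ\rho}=t_{\rho}\circ s^*=t_{\rho'}\circ s^*=t_{s\circ\rho'}.\]
Therefore each invariant occurs equally often among the onto elements of $X$ and of $X'$. In particular, $t_{f_1}$ is the invariant of some onto $f_1'\in X'$.
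\end{proof}

For a finite or infinite Galois extension $M/K$ set $\Gamma_{M/K}=\Gal(M(\mu)/K)$, viewed as a subgroup of $\Gal(M/K)\times\Zh^{\times}$. Let $R_{M/K}$ be the kernel of the inflation map
\[H^2(\Gamma_{M/K},\mu)\ra H^2(G_K,\mu).\]
Our main result is the following:

\begin{theorem} \label{main}
Let $K,K'$ be $p$-adic fields, let $M/K$ and $M'/K'$ be Galois extensions, and let $\theta:\Gal(M/K)\ra\Gal(M'/K')$ be an isomorphism. Then $\theta$ is induced by an isomorphism $G_K\ra G_{K'}$ if and only if the following conditions hold:
\begin{enumerate}[(i)]
\item $[K:\Q_p]=[K':\Q_p]$.
\item $\theta\times\mathrm{id}$ maps $\Gamma_{M/K}$ onto $\Gamma_{M'/K'}$.
\item $(\theta\times\mathrm{id})^*$ maps $R_{M'/K'}$ onto $R_{M/K}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $\alpha:G_K\ra G_{K'}$ is an isomorphism which induces $\theta$. Then (i) and (ii) follow from Corollary~\ref{nec}, and (iii) holds because $\alpha^*:H^2(G_{K'},\mu)\ra H^2(G_K,\mu)$ is an isomorphism.

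Now assume (i)--(iii). Use (ii) to identify $\Gamma_{M/K}$ and $\Gamma_{M'/K'}$ with a single group $\Gamma$, and let $\rho:G\ra\Gamma$, $\rho':G'\ra\Gamma$ be the restriction maps. By (iii) the maps $\inv_K\circ\rho^*$ and $\inv_{K'}\circ\rho'^*$ have the same kernel. Every isomorphism between subgroups of $\Q/\Z$ is multiplication by an element of $\Zh^{\times}$. Hence we can choose $u$ so that $\rho,\rho'$ are matched.

Since $G$ has countably many open subgroups, there is a finite or infinite chain $\ker\rho=N_0\supset N_1\supset\cdots$ of closed normal subgroups of $G$, with trivial intersection, such that $N_i/N_{i+1}$ is a finite minimal normal subgroup of $G/N_{i+1}$. Repeated use of Proposition~\ref{step} gives a compatible system of onto homomorphisms $G'\ra G/N_i$ which lift $\rho'$, each matched with the quotient map $G\ra G/N_i$. In the limit we get an onto homomorphism $\alpha':G'\ra G$ with $\rho\circ\alpha'=\rho'$. By symmetry there is an onto homomorphism $\alpha:G\ra G'$ with $\rho'\circ\alpha=\rho$. The onto endomorphism $\alpha'\circ\alpha$ of $G$ is one-to-one. Therefore $\alpha$ is an isomorphism which induces $\theta$.
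\end{proof}

The next result is due to Jarden and Ritter \cite{jr79,rit}, under an additional hypothesis in residue characteristic 2.

\begin{cor} \label{JR}
Let $p$ be any prime and let $K,K'$ be $p$-adic fields. Then $G_K\cong G_{K'}$ if and only if $[K:\Q_p]=[K':\Q_p]$ and $K\cap\Q_p^{ab}=K'\cap\Q_p^{ab}$.
\end{cor}

\begin{proof}
Apply the theorem with $M=K$ and $M'=K'$. Since $\Q_p^{ab}=\Q_p(\mu)$, condition (ii) says that $K\cap\Q_p^{ab}$ and $K'\cap\Q_p^{ab}$ are the same field $K_0$. In that case $R_{K/K}$ is the kernel of $[K:K_0]\inv_{K_0}$ on $H^2(\Gal(\Q_p^{ab}/K_0),\mu)$, and similarly for $K'$. Hence (iii) follows from (i) and (ii).
\end{proof}

Set $w_K=|\mu\cap K|$. The elements $\chi_K(g)-1$ generate the ideal $w_K\Zh$ topologically. A central element of a group acts trivially on its cohomology, so we get
\begin{equation} \label{killed}
w_K\cdot H^2(\Gamma_{M/K},\mu)=0
\end{equation}
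whenever the center of $\Gamma_{M/K}$ maps onto $\chi_K(G_K)$.

\begin{cor} \label{pgroups}
Suppose $\mu_p\not\subset K$. Let $M/K$ and $M'/K$ be finite Galois $p$-extensions such that $M\cap K(\mu)=M'\cap K(\mu)=K$. Then every isomorphism $\Gal(M/K)\ra\Gal(M'/K)$ is induced by an automorphism of $G_K$.
\end{cor}

\begin{proof}
We have $\Gamma_{M/K}=\Gal(M/K)\times\chi_K(G_K)$, and similarly for $M'$, so (ii) holds. By (\ref{killed}) the group $H^2(\Gamma_{M/K},\mu)$ has no $p$-torsion. Hence inflation identifies it with $H^2(\Gamma_{K/K},\mu)$, and identifies $R_{M/K}$ with $R_{K/K}$. The same is true for $M'$, which gives (iii).
\end{proof}

\section{Outer automorphisms of $G_K$} \label{out}

The reciprocity map identifies the abelianization of $G_K$ with the profinite completion $\widehat{K^{\times}}$. Under this identification $\chi_K$ is the composite of the norm $N_{K/\Q_p}$ with an injection $\widehat{\Q_p^{\times}}\ra\Zh^{\times}$ which does not depend on $K$. Since $\Zh/\Z$ is torsion-free, $K^{\times}$ is the inverse image of $\Q_p^{\times}$ under the norm. Hence by Corollary~\ref{nec} every isomorphism $G_K\ra G_{K'}$ induces a topological isomorphism $K^{\times}\ra K'^{\times}$ which is compatible with norms. Let $(\;,\:)_K$ denote the Hilbert symbol of order $w_K$, which takes values in $\mu\cap K$.

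\begin{theorem} \label{mult}
A topological isomorphism $\theta:K^{\times}\ra K'^{\times}$ is induced by an isomorphism $G_K\ra G_{K'}$ if and only if
\[N_{K'/\Q_p}(\theta(a))=N_{K/\Q_p}(a),\qquad
(\theta(a),\theta(b))_{K'}=\theta((a,b)_K)\]
for all $a,b\in K^{\times}$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{main} to the maximal abelian extensions of $K$ and $K'$, whose Galois groups are $\Gamma=\widehat{K^{\times}}$ and $\Gamma'=\widehat{K'^{\times}}$. The existence of $\theta$ implies (i), and also that $w_K=w_{K'}=w$, say. Condition (ii) is equivalent to the condition on norms. Assuming this, we show that (iii) is equivalent to the condition on Hilbert symbols.

By (\ref{killed}) the map $H^2(\Gamma,\mu_w)\ra H^2(\Gamma,\mu)$ is onto. We have $\Gamma\cong\Zh\times\Z_p^n\times\Z/w\Z$. Therefore $H^2(\Gamma,\mu_w)$ is generated by Bockstein classes and cup products of characters. To be precise, let $\psi$ run over $\Hom(\Gamma,\Z/w\Z)$, let $\delta\psi\in H^2(\Gamma,\Z)$ be the Bockstein of $\psi$, and for $a\in K^{\times}$ let $\kappa_a=(a,\:\cdot\:)_K$ be the Kummer character of $a$. Then the classes $\zeta\cup\delta\psi$ with $\zeta\in\mu_w$ and the classes $\kappa_a\cup\psi$ generate $H^2(\Gamma,\mu)$. Let $t$ be the composite of inflation and $\inv_K$. By \cite[XIV]{cl} we have
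\[t(\zeta\cup\delta\psi)=\psi(\zeta)/w,\qquad t(\kappa_a\cup\psi)=\pm\psi(a)/w,\]
with a sign which depends only on conventions. Define $t'$ and $\kappa'_{a}$ in the same way for $K'$.

There is $u\in(\Z/w\Z)^{\times}$ such that $\theta(\zeta)=\zeta^u$ for all $\zeta\in\mu_w$. The first formula shows that $t\circ\theta^*$ and $ut'$ agree on the classes $\zeta\cup\delta\psi$ for $\Gamma'$, and that these classes map onto $\frac1w\Z/\Z$. Hence (iii) holds if and only if $t\circ\theta^*=ut'$. Given $a\in K^{\times}$, choose $a_1\in K^{\times}$ with $\theta^*\kappa'_{\theta(a)}=\kappa_{a_1}$. By the second formula, $t\circ\theta^*$ and $ut'$ agree on all the classes $\kappa'_{\theta(a)}\cup\psi$ if and only if $a_1\equiv a^u$ modulo $w$th powers. This says that $(\theta(a),\theta(b))_{K'}=(a,b)_K^u$ for all $b$, as required.
\end{proof}

Let $F/K$ be a finite Galois extension with group $\Delta$. An automorphism of $G_K$ which stabilizes $G_F$ acts on $\OO_F^{\times}$. By means of the logarithm it therefore acts $\Q_p$-linearly on $F$, and this action preserves $\Tr_{F/\Q_p}$. Inner automorphisms act through $\Delta$ in the usual way. Let $F^0$ be the kernel of $\Tr_{F/\Q_p}$, and let $\mathcal{G}_F$ be the group of $\Q_p[\Delta]$-linear automorphisms $g$ of $F$ such that $\Tr_{F/\Q_p}\circ\,g=\Tr_{F/\Q_p}$. Then $\mathcal{G}_F$ is an open subset of $1+\Hom_{\Delta}(F,F^0)$.

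\begin{prop} \label{open}
The automorphisms of $G_K$ which stabilize $G_F$ and induce the identity on $\Delta$ act on $F$ through an open subgroup of $\mathcal{G}_F$.
\end{prop}

\begin{proof}
Set $\Gamma=\Gal(F^{ab}/K)$, which is an extension of $\Delta$ by $\widehat{F^{\times}}$. It follows from (\ref{killed}) for $F^{ab}/F$ that $H^2(\Gamma,\mu)$ is killed by $m=w_F|\Delta|$. Hence $H^2(\Gamma,\mu)$ is a quotient of $H^2(\Gamma,\mu_m)$. The latter group is finite, since $\widehat{F^{\times}}$ is a finite product of procyclic groups.

Let $U$ be the group of elements of $1+p^2\OO_F$ whose norm to $\Q_p$ is 1. Then $U$ is a normal subgroup of $\Gamma$ which acts trivially on $\mu$, and the logarithm maps $U$ isomorphically onto a lattice in $F^0$. Let $Z$ be the $\Z_p$-module of continuous cocycles $\Gamma\ra U$. For $z\in p^kZ$ with $k\ge1$ define an endomorphism $\theta_z$ of $\Gamma$ by $\theta_z(\sigma)=z(\sigma)\sigma$. Since $\theta_z$ is the identity on $\Gamma/U$ and on $U/U^p$, it is an automorphism which is compatible with the action on $\mu$. The finitely many classes in $H^2(\Gamma,\mu)$ are represented by locally constant cocycles, and $\theta_z$ is the identity modulo $U^{p^k}$. Hence we can fix $k$ so that every such $\theta_z$ acts trivially on $H^2(\Gamma,\mu)$. By Theorem~\ref{main} each $\theta_z$ is then induced by an automorphism of $G_K$.

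The cokernel of the restriction map $Z\ra\Hom_{\Delta}(\widehat{F^{\times}},U)$ embeds in $H^2(\Delta,U)$, so it is finite. Since $\Q_p[\Delta]$ is semisimple, restricting further to $\OO_F^{\times}$ maps $p^kZ$ onto an open subgroup $\Lambda$ of $\Hom_{\Delta}(F,F^0)$. The automorphisms $\theta_z$ act on $F$ as the elements of $1+\Lambda$, which is a neighborhood of the identity in $\mathcal{G}_F$.
\end{proof}

For our last result we use a second theorem of Jarden and Ritter \cite{jr80}: an automorphism of $G_K$ which stabilizes every open normal subgroup is inner.

\begin{theorem} \label{slim}
Let $K$ be a $p$-adic field. Then no nontrivial element of $\Out(G_K)$ has an open centralizer. Hence every nontrivial element has uncountably many conjugates, and $\Out(G_K)$ has trivial center and no nontrivial finite normal subgroup. In particular, $\Aut(K)$ is normal in $\Out(G_K)$ only if it is trivial.
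\end{theorem}

\begin{proof}
Let $\alpha\in\Aut(G_K)$ be such that its class in $\Out(G_K)$ has an open centralizer. Let $G_F$ be an open characteristic subgroup of $G_K$, set $\Delta=\Gal(F/K)$, and let $a$ be the linear automorphism of $F$ induced by $\alpha$. Then $a\delta a^{-1}=\alpha(\delta)$ for $\delta\in\Delta$. By Proposition~\ref{open} we have $aga^{-1}g^{-1}\in\Delta$ for all $g$ in an open subgroup of $\mathcal{G}_F$. Since $\Delta$ is finite, $a$ commutes with every $g\in\mathcal{G}_F$ which is close enough to 1. Therefore $a$ commutes with $\Hom_{\Delta}(F,F^0)\subset\End_{\Q_p}(F)$.

Let $N$ be a normal subgroup of $\Delta$. The projector $1-|N|^{-1}\sum_{\delta\in N}\delta$ lies in $\Hom_{\Delta}(F,F^0)$, so $a$ stabilizes its kernel $F^N$. Hence $F^{\alpha(N)}=F^N$, and so $\alpha(N)=N$. Letting $F$ vary, we see that $\alpha$ stabilizes every open normal subgroup of $G_K$. Thus $\alpha$ is inner. The remaining statements follow, because a closed subgroup of a profinite group is either open or has uncountable index.
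\end{proof}

\begin{remark}
Corollary~\ref{pgroups} places no condition on the ramification breaks of $M/K$ and $M'/K$. Hence the ramification filtration, which singles out the field automorphisms in Mochizuki's theorem, can be changed on such a quotient of $G_K$ into any other filtration which occurs for an extension of the same kind.
\end{remark}

\begin{remark}
The invariant $t_{\rho}$ plays the role of the image of the fundamental class of a closed surface. Livingston \cite{liv} and Dunfield and Thurston \cite{dt} showed that this image classifies onto homomorphisms from a surface group to a finite group, after stabilization or in large genus. The sums $S(c)$ are relative versions of the invariants of Dijkgraaf and Witten \cite{dw}. Counting quotients together with an orientation class is also a feature of the work of Sawin and Wood on 3-manifold groups \cite{sw}. The last step in the proof of Proposition~\ref{step}, where lifts which are not onto are subtracted, is the device used by Gasch\"utz and Roquette to lift generators of finite groups.
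\end{remark}

\begin{remark}
Theorem~\ref{main} describes $\Aut(G_K)$ as the inverse limit, over the extensions $M/K$ with $G_M$ open and characteristic, of the finite groups of automorphisms of $\Gal(M/K)$ which satisfy (ii) and (iii). It also shows that all the transition maps are onto. Since the proof is by counting, it does not provide generators for $\Aut(G_K)$. We do not know which finite groups occur as subgroups of $\Out(G_K)$ for a given field $K$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{dw} R. Dijkgraaf and E. Witten, Topological gauge theories and group cohomology, Comm. Math. Phys. 129 (1990).

\bibitem{dt} N. Dunfield and W. Thurston, Finite covers of random 3-manifolds, Invent. Math. 166 (2006).

\bibitem{fv} I. Fesenko and S. Vostokov, {\em Local Fields and Their Extensions}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem{hn} Y. Hoshi and Y. Nishio, On the outer automorphism groups of the absolute Galois groups of mixed-characteristic local fields, Res. Number Theory 8 (2022).

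\bibitem{jw} U. Jannsen and K. Wingberg, Die Struktur der absoluten Galoisgruppe $\mathfrak{p}$-adischer Zahlk\"orper, Invent. Math. 70 (1982).

\bibitem{jr79} M. Jarden and J. Ritter, On the characterization of local fields by their absolute Galois groups, J. Number Theory 11 (1979).

\bibitem{jr80} M. Jarden and J. Ritter, Normal automorphisms of absolute Galois groups of $\mathfrak{p}$-adic fields, Duke Math. J. 47 (1980).

\bibitem{kahn} B. Kahn, Classes de Stiefel-Whitney de formes quadratiques et de repr\'esentations galoisiennes r\'eelles, Invent. Math. 78 (1984).

\bibitem{koch} H. Koch, The Galois group of a $p$-closed extension of a local field, Soviet Math. Dokl. 19 (1978).

\bibitem{kon} K. Kondo, Anabelian aspects of the outer automorphism groups of the absolute Galois groups of mixed-characteristic local fields, preprint.

\bibitem{liv} C. Livingston, Stabilizing surface symmetries, Michigan Math. J. 32 (1985).

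\bibitem{moc} S. Mochizuki, A version of the Grothendieck conjecture for $p$-adic local fields, Internat. J. Math. 8 (1997).

\bibitem{nsw} J. Neukirch, A. Schmidt, and K. Wingberg, {\em Cohomology of Number Fields}, 2nd ed., Springer, 2008.

\bibitem{nqd} T. Nguyen Quang Do, Filtration de $K^*/K^{*p}$ et ramification sauvage, Acta Arith. 30 (1976).

\bibitem{pr} B. Poonen and E. Rains, Self cup products and the theta characteristic torsor, Math. Res. Lett. 18 (2011).

\bibitem{rit} J. Ritter, $\mathfrak{p}$-adic fields having the same type of algebraic extensions, Math. Ann. 238 (1978).

\bibitem{sw} W. Sawin and M. M. Wood, Finite quotients of 3-manifold groups, Invent. Math. 237 (2024).

\bibitem{cl} J.-P. Serre, {\em Local Fields}, Springer, 1979.

\bibitem{ser} J.-P. Serre, L'invariant de Witt de la forme $\Tr(x^2)$, Comment. Math. Helv. 59 (1984).

\bibitem{win} K. Wingberg, Der Eindeutigkeitssatz f\"ur Demu\v{s}kinformationen, Invent. Math. 70 (1982).

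\bibitem{yam} S. Yamagata, A counterexample for the local analogy of a theorem by Iwasawa and Uchida, Proc. Japan Acad. 52 (1976).

\end{thebibliography}

\end{document}
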